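# Continuum Limit of the Integrable Full-Discretization of the Coupled Nonlinear Schrödinger Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchida's integrable full-discretization of the coupled nonlinear Schrödinger equations is studied for arbitrary square-summable data. A necessary and sufficient spectral condition is given for its initial-value problem to be solvable. With mesh $h$ and time step $\tau$, its solutions converge to those of the continuous equations for all $L^2$ data if and only if $\tau/h\to0$. Data that carry two waves converge to the Kulish–Sklyanin system.

## 1 Introduction

Several modes travelling together in a nonlinear optical medium are commonly described by the coupled nonlinear Schrödinger (CNLS) equations,
$$i\psi_t+\psi_{xx}-2s|\psi|^2\psi=0,\qquad \psi(x,t)\in\mathbb C^m, \tag{1}$$
which are focusing for $s=-1$ and defocusing for $s=1$. Extending the scalar scheme of Ablowitz and Ladik [2] and the semi-discretization [3], Tsuchida [1] obtained the integrable full-discretization
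$$\frac{i}{\delta t}(\tilde q_n-q_n)+\rho_nj_{n+1}(\tilde q_{n+1}+q_{n-1})-(\tilde q_n+q_n)=0,\qquad j_{n+1}\rho_n=j_n\tilde\rho_n. \tag{2}$$
Here $\rho_n=1-s|q_n|^2$, $\delta t>0$, and the tilde is the shift $l\to l+1$ of discrete time. He applied the inverse scattering method in the focusing case, assuming simple eigenvalues and no spectral singularities. Two questions remain. The scheme is implicit and nonlocal, so it is not clear that a time step exists. Nor is it clear when its solutions approximate those of (1).

Other work has clarified the algebraic side. Local forms of the scalar scheme were found in [4, 5], a Bäcklund transformation of the vector lattice in [6], and further vector and matrix discretizations in [7]. The closest convergence theorem that we know is due to Killip, Ouyang, Visan and Wu [8]. It treats the scalar lattice in continuous time, with $L^2$ data cut off at frequency $h^{-\gamma}$, $\gamma\le13/18$. We know of no convergence theorem for (2).

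In this article we answer both questions for every $m$ and both signs. By a *solution* of (2) we mean one defined for all $l\in\mathbb Z$, with $q^l\in\ell^2$, $\rho_n>0$, and $j_n\to1$ as $n\to\pm\infty$. The limit of $j_n$ is a free constant in [1]; the value 1 is the one consistent with (1). We set
$$\beta=\tan^{-1}\delta t,\qquad \theta=\tfrac\pi2-\beta,\qquad \mu=\sin\beta,\qquad \varphi=n\theta+2l\beta. \tag{3}$$

**Theorem 1.** *Let $q^0\in\ell^2$ with $\rho^0_n>0$. Then (2) has a solution with this initial value if and only if $z=\mu^{-1/2}$ is not an eigenvalue of the linear problem (9) at $l=0$. The solution is unique. For $s=1$ the condition always holds. For $s=-1$ it holds for all $\delta t$ outside a discrete subset of $(0,\infty)$, and whenever $\sum_n|q_n^0|^2<\mu^{-1/2}-\mu^{1/2}$.*

Next take a sequence $(h,\tau)\to(0,0)$ and put $\delta t=\tau/h^2$. We regard lattice functions as constant on the cells $[nh,(n+1)h)\times[l\tau,(l+1)\tau)$, and write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$. The general limit is the following form of the Kulish–Sklyanin system [9]:
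$$\begin{aligned}i\psi_t+\psi_{xx}&=2s\{(|\psi|^2+|\chi|^2)\psi-(\chi^\dagger\psi)\chi\},\\ -i\chi_t+\chi_{xx}&=2s\{(|\psi|^2+|\chi|^2)\chi-(\psi^\dagger\chi)\psi\}.\end{aligned} \tag{4}$$
For $\chi=0$ it reduces to (1). The argument of Tsutsumi [10], which uses only Strichartz estimates and conservation of the $L^2$ norm, applies unchanged to (4). Thus $L^2$ data have a unique global solution in $C_tL^2\cap L^4_{t,\rm loc}L^\infty$. It conserves the norm, depends continuously on the data, and preserves Sobolev regularity.

**Theorem 2.** (i) *Let $\tau/h\to0$, and let $(\psi,\chi)$ solve (4) with arbitrary $L^2$ data $(\psi_0,\chi_0)$. If solutions of (2) satisfy $\|q/h-\psi_0-e^{-2i\varphi}\chi_0\|\to0$ at $l=0$, then for every $T$,*
$$\sup_{|t|\le T}\|q/h-\psi-e^{-2i\varphi}\chi\|\to0 .$$
*In particular, $q/h$ converges to the solution of (1) when $\chi_0=0$.*

(ii) *If $\tau/h$ does not tend to zero, then (1) has a solution with Schwartz initial value that is not the limit, in this sense, of any solutions of (2).*

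By Theorem 1, the solutions in (i) exist for small $h$ if $s=1$ or if $\tau=o(h^{3/2})$. In the remaining range they exist for all but a discrete set of time steps.

## 2 Lax pair

Choose $p\times p$ matrices, $p=2^m$, with $\gamma_a\gamma_b+\gamma_b\gamma_a=2s\delta_{ab}$ and $\gamma_a^\dagger=s\gamma_a$, for $1\le a,b\le2m$. We identify a vector $v\in\mathbb C^{2m}$ with the matrix $\sum v^a\gamma_a$. For real $v$ we have $v^2=s|v|^2$, and the operator norm is $|v|$. For any matrix we write $U^\sharp=sU^\dagger$. On vectors this is complex conjugation.

As in [1], the real vector $v_n=(\mathrm{Re}\,e^{i\varphi}q_n,\ \mathrm{Im}\,e^{i\varphi}q_n)$ turns (2) into Hirota's discrete coupled modified KdV equations,
$$\tilde v_n-v_n=\Lambda_n(\tilde v_{n+1}-v_{n-1}),\qquad \Lambda_n:=\mu j_{n+1}\rho_n=\mu j_n\tilde\rho_n, \tag{5}$$
with $\rho_n=1-v_n^2$. They are invariant under $(n,l)\to(-n,-l)$. With an auxiliary vector $k_n$, they are equivalent to
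$$k_n=v_n+\Lambda_n\tilde v_{n+1},\qquad k_{n+1}=\tilde v_{n+1}+\Lambda_{n+1}v_n,\qquad \Lambda_{n+1}\rho_n=\Lambda_n\tilde\rho_{n+1}. \tag{6}$$
We introduce
$$L_n=\begin{bmatrix}z&v_n\\ v_n&z^{-1}\end{bmatrix},\quad L_n^a=\begin{bmatrix}z^{-1}&-v_n\\ -v_n&z\end{bmatrix},\quad K_n=\begin{bmatrix}z-\Lambda_nz^{-1}&k_n\\ k_n&z^{-1}-\Lambda_nz\end{bmatrix}, \tag{7}$$
and $V_n=I-\mu j_n\tilde L^a_nL^a_{n-1}$. Since $L^a_nL_n=\rho_nI$, (6) gives $V_{n+1}L_n=K_n$ and $\tilde L_{n+1}V_{n+1}=K_{n+1}$. Hence
$$\tilde L_nV_n=V_{n+1}L_n,\qquad K_{n+1}L_n=\tilde L_{n+1}K_n. \tag{8}$$
We call $z$ an *eigenvalue* if
$$\Phi_{n+1}=L_n(z)\Phi_n \tag{9}$$
has a nonzero solution in $\ell^2$.

By (6), the values of $(1+\Lambda^2-k^2)/\Lambda$ at $n$ and at $n+1$ both equal
$$\rho_n/\Lambda_n+\Lambda_n\tilde\rho_{n+1}-v_n\tilde v_{n+1}-\tilde v_{n+1}v_n .$$
For a solution, $(\Lambda_n,k_n)\to P:=(\mu,0)$ as $n\to\pm\infty$. Therefore
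$$k_n^2=(1-\mu\Lambda_n)(1-\Lambda_n/\mu). \tag{10}$$

## 3 Initial-value problem

For $s=-1$, let $\mathcal S$ be the quadric (10). It is a sphere, on which $\mu\le\Lambda\le1/\mu$. For $s=1$, let $\mathcal S$ be the part of the quadric where $0<\Lambda\le\mu$. Given $v_n$ and $(\Lambda_{n+1},k_{n+1})\in\mathcal S$, equations (6) determine successively $\tilde v_{n+1}$, $\Lambda_n$ and $k_n$. We write $(\Lambda_n,k_n)=G_{v_n}(\Lambda_{n+1},k_{n+1})$.

The map $G_v$ preserves $\mathcal S$. For $s=-1$ this follows from the invariance of (10). For $s=1$, the quadric satisfies $(1-\Lambda)^2-|k|^2=\Lambda(1-\mu)^2/\mu>0$. This gives $|\tilde v_{n+1}|<1$ and $\Lambda_n>0$. It also shows that the Hermitian matrix $K(1)$ is definite, with the sign of $1-\Lambda$. The matrices $L_n(1)$, $\tilde L_{n+1}(1)$ and $K_{n+1}(1)$ are positive. Taking the trace of the second identity in (8), we see that $K_n(1)$ is positive, so $\Lambda_n\le\mu$.

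Consequently, time steps correspond exactly to orbits in $\mathcal S$ that tend to $P$ at both ends and give $\tilde v\in\ell^2$. By (10),
$$\Lambda_n=\frac{\rho_n}{\mu+\mu^{-1}-\Lambda_{n+1}+k_{n+1}v_n+v_nk_{n+1}-\Lambda_{n+1}v_n^2}. \tag{11}$$
Thus $G_v=G_0+O(|v|)$ in $C^1$ on the closure of $\mathcal S$. In the stereographic coordinate $y=k/(1-\mu\Lambda)$, the map $G_0$ is $y\mapsto\mu y$. The point $P$ is $y=0$. For $s=-1$ there is a second fixed point $P'=(1/\mu,0)$ at $y=\infty$.

For large $|n|$, $G_{v_n}$ is a contraction of a fixed small ball about $P$, and there $|y_n|\le\mu'|y_{n+1}|+C|v_n|$ with $\mu'<1$. So exactly one orbit tends to $P$ as $n\to+\infty$, and it is square-summable at that end. As $n\to-\infty$, this orbit either tends to $P'$ or lies infinitely often outside some neighbourhood of $P'$. In the latter case it enters the small ball and remains there. Then $k,\tilde v\in\ell^2$, and the time step exists and is unique. This is always the case for $s=1$.

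We now distinguish the two cases spectrally. At $z=\mu^{-1/2}>1$, (10) shows that $K_n$ has rank $p$. By (8), $L_n$ maps $\ker K_n$ onto $\ker K_{n+1}$. Let $\mathcal H_1$ and $\mathcal H_2$ be the upper and lower coordinate subspaces. At infinity, $L_n$ multiplies them by $z$ and $1/z$. At $P$ the matrix $K$ has kernel $\mathcal H_2$ and range $\mathcal H_1$. At $P'$ its kernel is $\mathcal H_1$.

- If the orbit tends to $P'$, the solutions of (9) in $\ker K_n$ decay exponentially at both ends. So $z$ is an eigenvalue.
- If it tends to $P$, let $\Phi\in\ell^2$ solve (9). Then $K_n\Phi_n$ solves the shifted problem for $\tilde v$ and lies in the range of $K_n$. It would grow as $n\to+\infty$ unless it vanishes. Hence $\Phi_n\in\ker K_n$, and $\Phi$ would grow as $n\to-\infty$ unless it vanishes. So $z$ is not an eigenvalue.

The eigenvalue condition is invariant under $n\to-n$. Indeed, $\rho_nL_n^{-1}=L^a_n$ is conjugate to $L_n$ by $\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$, and $\prod\rho_n$ converges. Thus $v$ has a successor if and only if it has a predecessor, and either is unique. Since $\tilde v$ has a predecessor, it has a successor, and so on in both directions.

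Let $S$ be the shift $n\to n+1$. An eigenfunction satisfies $\Phi_1=(S-z)^{-1}v(S-z^{-1})^{-1}v\,\Phi_1$. By Young's inequality, this operator has norm at most $\sum|v_n|^2/(z-z^{-1})$. This proves the last sufficient condition of Theorem 1.

Finally, let $s=-1$ and $\mathcal R=\exp(\frac\theta2\sum_{a\le m}\gamma_a\gamma_{m+a})$. The unitary gauge $\Phi_n=\mathcal R^n\Psi_n$ removes the factor $e^{in\theta}$ from $v^0$. It turns (9) into $(\mathcal RS-L[q^0])\Psi=0$. At $z=\mu^{-1/2}$ this operator is analytic in $\beta$ and Fredholm of index zero, and it is invertible for small $\beta$. By the analytic Fredholm theorem, the exceptional set is discrete. Theorem 1 is proved.

The exception does occur for $s=-1$. Take $v_0=v_1$ of length $\mu^{-1/2}$ and all other $v_n$ zero. Then $z^2+v_1v_0=0$, which gives an eigenfunction.

## 4 Conserved quantities

### 4.1 Mass and its current

Put $N_n=-s\log\rho_n$ and $J_n=-s\log(\Lambda_n/\mu)$. Both are nonnegative, the second because $(\Lambda_n,k_n)\in\mathcal S$. The last equation of (6) reads $J_{n+1}-J_n=\tilde N_{n+1}-N_n$. So $\mathcal N=\sum N_n$ is conserved, and
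$$J_n=\sum_{i\le n}\tilde N_i-\sum_{i<n}N_i\in[0,\mathcal N],\qquad -s\log j_n=J_n-\tilde N_n=\sum_{i<n}(\tilde N_i-N_i). \tag{12}$$
If $q^0/h$ is bounded in $L^2$, then $\mathcal N=O(h)$. Hence $|v_n|^2$, $J_n$, $|\Lambda_n-\mu|$ and $|j_n-1|$ are $O(h)$ for all $n,l$, and $N_n=|q_n|^2(1+O(h))$.

This already proves Theorem 2(ii). Since $J_n\ge0$, we have $\sum_{i\le n+l}N^l_i\ge\sum_{i\le n}N_i^0$ for $l\ge0$. Mass therefore moves to the right by at most one site per step. If $h/\tau\le C$ along a subsequence, every limit $\psi$ satisfies
$$\int_{x\le C+1}|\psi(x,1)|^2dx\ \ge\ \int_{x\le0}|\psi(x,0)|^2dx .$$
Take a Schwartz initial value for which the right side is positive. The boosted solution $e^{i(ax-a^2t)}\psi(x-2at,t)$ violates this inequality for large $a$.

From now on we assume the hypotheses of Theorem 2(i). Then
$$\eta:=h/\cos\beta=(h^2+\tau^2/h^2)^{1/2}\to0,\qquad \theta/h\ge1/\eta\to\infty .$$
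We introduce
$$u=\frac vh,\qquad E=\frac J{h^2},\qquad w=\frac{k}{h\cos\beta},\qquad f=\frac{\Lambda-\mu}{h\cos\beta},\qquad U_0=\tfrac12\bigl(\psi_0+\bar\chi_0,\,-i(\psi_0-\bar\chi_0)\bigr).$$
Initially $u=e^{i\varphi}U_0+e^{-i\varphi}U_0^\sharp+o(1)$ in $L^2$. By conservation of $\mathcal N$, $\|u\|^2\to2\|U_0\|^2$ uniformly in $l$.

Fix a bounded interval $W$, and let $\bar E(t)=\int_WE\,dx$. Constants in $\lesssim$ may depend on $W$, $m$ and $\|U_0\|$. On a time interval $I$ made of whole steps, the last sum in (12) telescopes. This gives
$$\sup_x\Bigl|\int_Ih^{-2}\log j\,dt\Bigr|\lesssim\eta,\qquad \int_I\bar E\,dt\lesssim|I|+\eta. \tag{13}$$

We claim that $|\Lambda-\mu|\lesssim\cos^2\beta+h^2\bar E$ on $W$. By (10), $|k|^2\lesssim(\cos^2\beta+|\Lambda-\mu|)J$.

- For $s=-1$, the claim follows from $|\Lambda-\mu|\le\mu^{-1}\cos^2\beta$ if $\mu\ge1/2$, and from $|\Lambda-\mu|\lesssim h$ otherwise.
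- For $s=1$, the operator norm $g_n=1-\Lambda_n+|k_n|$ of $K_n(1)$ satisfies $|\Lambda_n-\mu|\le g_n\lesssim\cos^2\beta+J_n$. By (8), $|\log(g_{n+1}/g_n)|\lesssim|v_n|+|\tilde v_{n+1}|$. The sum of the right side over $W$ is bounded. So all $g_n$ in $W$ are comparable, and averaging proves the claim.

It follows that $|w|^2+|f|^2\lesssim E(1+\eta^2\bar E)$ on $W$. We also have $|f|\lesssim\eta E$ and $|k|^2\lesssim(\cos^2\beta+h)h$. Therefore
$$\|w\|_{L^2(W)}+\|f\|_{L^2(W)}\lesssim1+\bar E,\qquad \|f\|_{L^1(W)}\lesssim\eta\bar E,\qquad \sup|k|=o(\cos\beta). \tag{14}$$

### 4.2 The Riccati equation

Fix a real $\kappa$ with $|\kappa|\ge\kappa_0$, and set $\lambda=z^{-2}=e^{-i\theta-\kappa h}$. The subspace spanned by the block column $[-y_n/z,\ I]^T$ is carried along by (9) if
$$y_n-\lambda y_{n+1}+\lambda y_{n+1}v_ny_n=v_n. \tag{15}$$
For small $h$, the kernel of $(1-\lambda S)^{-1}$ has $\ell^1$ norm $O(1/|\kappa h|)$ and $\ell^2$ norm $O(|\kappa h|^{-1/2})$. Take $\kappa_0$ large in terms of $\|U_0\|$. By contraction, (15) then has a unique solution in the unit ball of $\ell^\infty$, and
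$$\|y\|_\infty\le C|\kappa|^{-1/2}\le\tfrac14,\qquad \|y\|\lesssim|\kappa|^{-1},\qquad \|y-(1-\lambda S)^{-1}v\|\lesssim\kappa^{-2}. \tag{16}$$

Put $b_n=v_{n-1}+\tilde v_n/\lambda$ and $c_n=v_{n-1}+\lambda\tilde v_n$. We have $c_n=k_{n-1}+(\lambda-\Lambda_{n-1})\tilde v_n$ and $|\lambda-\mu|\lesssim\cos\beta$, and similarly for $b_n$. So $b_n$ and $c_n$ are $o(\cos\beta)$ uniformly. The matrix $V_n$ maps the above column to $[-y_n'/z,\ I]^TD_n$, where
$$D_n=1-\mu j_n(\lambda^{-1}+\tilde v_nv_{n-1}+c_ny_n),\qquad y_n'D_n=\{1-\mu j_n(\lambda+\tilde v_nv_{n-1})\}y_n-\mu j_nb_n .$$
Since $1-\mu e^{\pm i\theta}=e^{\mp i\beta}\cos\beta$, the matrix $D_n$ is invertible and $\|y'\|_\infty\le1$. By (8), $y'$ solves (15) for $\tilde v$, so $y'=\tilde y$. Thus
$$(1-\mu j_n/\lambda)\tilde y_n-(1-\mu j_n\lambda)y_n=\mu j_n\{\tilde y_n\tilde v_nv_{n-1}-\tilde v_nv_{n-1}y_n-b_n+\tilde y_nc_ny_n\}. \tag{17}$$
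Also by (8), $(1-\tilde v_n\tilde y_n)D_n=D_{n+1}(1-v_ny_n)$. As $D_n$ has the same limit at both ends, $\mathcal A=\sum_n\log|\det(1-v_ny_n)|$ is conserved.

Let $\nu^l(d\xi)$, $|\xi|\le\pi/h$, be the lattice Fourier spectral measure of $e^{-i\varphi}u^l$, with total mass $\|u^l\|^2$. On $e^{-i\varphi}u$, the operator $\kappa h(1-\lambda S)^{-1}$ acts by the symbol
$$\frac{\kappa h}{1-e^{-(\kappa-i\xi)h}}=\frac{\kappa}{\kappa-i\xi}+O(\kappa h). \tag{18}$$
Expanding the logarithm and using (16), we obtain for $\kappa\ge\kappa_0$
$$-\frac{s\kappa}{p}\mathcal A=\int\frac{\kappa^2}{\kappa^2+\xi^2}\,d\nu^l+O(\kappa^{-1}+\kappa h).$$
At $l=0$, the integral tends to $\|U_0\|^2$ as $h\to0$ and then $\kappa\to\infty$. At any $l$, it is at most $\nu^l([-R,R])+\kappa^2R^{-2}\|u^l\|^2$. Choosing $\kappa=R^{1/2}$ gives
$$\liminf_{R\to\infty}\ \liminf_{h\to0}\ \inf_l\ \nu^l([-R,R])\ge\|U_0\|^2 .$$

Let $\Pi_R$ be the cutoff to $|\xi|\le R$, and define $U_h=\Pi_{\sqrt{\theta/h}}(e^{-i\varphi}u)$. The functions $e^{i\varphi}U_h$ and $e^{-i\varphi}U_h^\sharp$ are orthogonal Fourier parts of $u$. By the last inequality, they exhaust its norm. Hence
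$$\sup_l\|u-e^{i\varphi}U_h-e^{-i\varphi}U_h^\sharp\|\to0,\qquad \lim_{R\to\infty}\limsup_{h\to0}\sup_l\|U_h-\Pi_RU_h\|=0. \tag{19}$$
For $X_h=e^{-i\varphi}y$, (16), (18) and (19) give
$$\lim_{\kappa\to\infty}\limsup_{h\to0}\sup_l\|\kappa X_h-U_h\|=0. \tag{20}$$

By (19), $u$ is the sum of a bounded function and a function that is as small as we please in $L^\infty_tL^2$. With (13) and (14), this shows that $|f||u|\to0$ in $L^1_{\rm loc}(dx\,dt)$. The same is true when the factors are shifted by one site or one step.

## 5 Continuum limit

### 5.1 The limiting Lax pair

For $U=\frac12(\psi+\bar\chi,-i(\psi-\bar\chi))$ we have $UU^\sharp U=s\{2|U|^2U-(U\cdot U)\bar U\}$. So (4) is the matrix equation $iU_t+U_{xx}=2UU^\sharp U$. Its Lax pair is
$$\mathcal L=\tfrac12\kappa\sigma+Q,\quad \mathcal W=i(\tfrac12\kappa^2\sigma+\kappa Q+\sigma Q_x-\sigma Q^2),\quad \sigma=\begin{bmatrix}I&0\\0&-I\end{bmatrix},\quad Q=-\begin{bmatrix}0&U\\U^\sharp&0\end{bmatrix}. \tag{21}$$
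The corresponding Riccati equations for the column $[X,\ I]^T$ are
$$X_x=\kappa X-U+XU^\sharp X, \tag{22}$$
$$X_t=F:=i\{\kappa^2X-U_x-\kappa U-UU^\sharp X-XU^\sharp U-X(U^\sharp_x-\kappa U^\sharp)X\}. \tag{23}$$

Let $U\in L^2$ be any $p\times p$ matrix function, and let $\kappa$ be complex with $|\mathrm{Re}\,\kappa|\ge\kappa_0$. Here $\kappa_0$ is large in terms of a bound on $\|U\|$. The contraction argument of (16) applies to $X=(\kappa-\partial_x)^{-1}(U-XU^\sharp X)$. It gives a unique solution $X(\kappa;U)$ in the unit ball of $L^\infty$, with
$$\|X\|_\infty\le C|\mathrm{Re}\,\kappa|^{-1/2}\le\tfrac14,\qquad \|X-(\kappa-\partial_x)^{-1}U\|\lesssim|\mathrm{Re}\,\kappa|^{-2}.$$
As an element of $H^1$, $X$ is analytic in $\kappa$, and Lipschitz in $U$ for fixed $\kappa$. The algebra $H^1$ acts continuously on $H^{-1}$, and $L^1\subset H^{-1}$. So $F$ has the same properties as an element of $H^{-1}$.

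We call a bounded set $\mathcal K\subset L^2$ *equicontinuous* if $\sup_{U\in\mathcal K}\int_{|\xi|>R}|\hat U|^2\to0$ as $R\to\infty$. On such a set,
$$\sup_{U\in\mathcal K}\|\kappa X(\kappa;U)-U\|\to0 \tag{24}$$
as $\kappa\to\infty$ along any ray off the imaginary axis.

A *Lax solution* is a map $t\mapsto U(t)$ that is continuous into $L^2_{\rm loc}$, has bounded equicontinuous range in $L^2$, and satisfies (23) in distributions whenever $|\mathrm{Re}\,\kappa|\ge\kappa_0$.

The solution of (4) is a Lax solution on $[-T,T]$. For smooth data, the zero-curvature condition shows that $\Delta=X_t-F$ satisfies $\Delta_x=\kappa\Delta+\Delta U^\sharp X+XU^\sharp\Delta$. The contraction estimate then gives $\Delta=0$. General data follow by approximation in $C_tL^2$.

### 5.2 Compactness

Write $\nabla=(S-1)/h$ and $\nabla^-=(1-S^{-1})/h$. The sign $\approx$ denotes equality up to terms that tend to zero in $L^1_{\rm loc}(dx\,dt)$. Equation (15) becomes
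$$\nabla X_h=h^{-1}(e^{\kappa h}-1)X_h-e^{\kappa h}e^{-i\varphi}u+(SX_h)e^{i\varphi}uX_h. \tag{25}$$
So $\nabla X_h$ is bounded in $L^\infty_tL^2$.

Since $e^{-i\theta}=\mu-i\cos\beta$, (6) gives
$$v_{n-1}+e^{-i\theta}\tilde v_n=ih(e^{-i\theta}w_{n-1}-w_n)+h^2O(|f_n||u_{n-1}|+|f_{n-1}||\tilde u_n|).$$
This identity and its complex conjugate give
$$h^{-2}e^{i\varphi}c\approx-i\nabla^-(e^{i\varphi}w)-\kappa e^{i(\varphi-\theta)}\tilde u,\qquad h^{-2}e^{-i\varphi}b\approx i\nabla^-(e^{-i\varphi}w)+\kappa e^{-i(\varphi-\theta)}\tilde u .$$

Now divide (17) by $\mu h^2e^{i(\varphi+\beta)}$. The factor $j_n$ on its right side may be replaced by 1. Indeed, $h^{-2}(j-1)$ is bounded in $L^1_{\rm loc}$ by (12) and (13), and the expression in braces tends to zero uniformly. Using $e^{i(\theta+\beta)}=i$ and $\cos\beta/(\mu h^2)=1/\tau$, we obtain
$$\alpha_h\frac{\tilde X_h-X_h}\tau-i\kappa^2X_h-i\frac{\log j}{h^2}(\tilde X_h+X_h)\approx T_1+T_2+T_3. \tag{26}$$
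Here $\alpha_h=1-i\tau h^{-2}(e^{\kappa h}-1)\to1$, and
$$\begin{aligned}T_1&=e^{i\beta}\tilde X_h\tilde u_nu_{n-1}-e^{-i\beta}\tilde u_nu_{n-1}X_h,\\ T_2&=-e^{-i\beta}\{i\nabla^-(e^{-i\varphi}w)+\kappa e^{-i(\varphi-\theta)}\tilde u\},\\ T_3&=-e^{i\beta}\tilde X_h\{i\nabla^-(e^{i\varphi}w)+\kappa e^{i(\varphi-\theta)}\tilde u\}X_h .\end{aligned}$$

Test (26) with $g\in C_c^\infty(\mathbb R)$ and sum the terms containing $\nabla^-$ by parts. By (13), (14) and (25),
$$\Bigl|\int g\,\{X_h(t_2)-X_h(t_1)\}\,dx\Bigr|\lesssim|t_2-t_1|+o(1)$$
on bounded time intervals. Together with the bound on $\nabla X_h$, this permits the Arzelà–Ascoli argument. Along a subsequence, $\beta$ converges, and $X_h\to X$ locally uniformly for every rational $\kappa$ with $|\kappa|\ge\kappa_0$. The limits $X$ are continuous. We keep the letters $\beta,\theta$ for the limiting angles.

By (20), $U_h\to U$ in $L^2_{\rm loc}$, locally uniformly in $t$. The limit is continuous into $L^2_{\rm loc}$, and $U(0)=U_0$. By (19), its range is bounded and equicontinuous. Equation (25) now gives
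$$\nabla X_h=(\kappa X-U+XU^\sharp X)+e^{2i\varphi}XUX-e^{-2i\varphi}U^\sharp+o(1) \tag{27}$$
in $L^2_{\rm loc}$, locally uniformly in $t$. Since $\theta/h\to\infty$, the factors $e^{\pm2i\varphi}$ tend weakly to zero. Hence $X=X(\kappa;U)$.

### 5.3 The time equation

We also have $e^{4i\varphi}\rightharpoonup0$ in space-time. If $\beta\ge\pi/8$, then $h/|1-e^{4i\theta}|\to0$. If $\beta<\pi/8$, then $\tau/|1-e^{8i\beta}|\lesssim h^2$. In either case summation by parts applies.

From (6), $k_n-\Lambda_nk_{n+1}=(1-\Lambda_n\Lambda_{n+1})v_n$. Therefore
$$\frac{w_n-\mu w_{n+1}}{\cos\beta}=u_n+\eta\,O\bigl(|w_{n+1}|+(|f_n|+|f_{n+1}|)|u_n|\bigr)\approx u_n .$$
Multiply by $e^{ir\varphi}$ and sum by parts against a smooth test function. The error is $O(\eta)$, and we obtain
$$\frac{1-\mu e^{-ir\theta}}{\cos\beta}\,e^{ir\varphi}w-e^{ir\varphi}u\rightharpoonup0 .$$
The coefficient is $e^{\pm i\beta}$ for $r=\pm1$. For $r=3$ its modulus is at least 1, because $\cos3\theta\le\cos\theta$. By (19),
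$$e^{i\varphi}w\rightharpoonup e^{-i\beta}U^\sharp,\qquad e^{-i\varphi}w\rightharpoonup e^{i\beta}U,\qquad e^{3i\varphi}w\rightharpoonup0. \tag{28}$$
As $w$ is locally bounded in $L^1_tL^2$, these limits hold against compactly supported functions in $C_tL^2$.

We can now pass to the limit in (26). The function $h^{-2}\log j$ is locally bounded in $L^1$. By (13), it tends to zero against functions that are piecewise constant in time, and hence against continuous functions. Since $\tilde X_h+X_h$ converges locally uniformly, the third term on the left disappears.

By (19), $\tilde u_nu_{n-1}\rightharpoonup i(e^{i\beta}UU^\sharp-e^{-i\beta}U^\sharp U)$. Therefore
$$T_1\rightharpoonup iX(e^{2i\beta}UU^\sharp-U^\sharp U)-i(UU^\sharp-e^{-2i\beta}U^\sharp U)X .$$
By (28), $T_2\rightharpoonup-i(U_x+\kappa U)$.

The second part of $T_3$ tends to $i\kappa XU^\sharp X$. Its first part, tested with $g$, equals
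$$ie^{i\beta}\iint\bigl\{\nabla(g\tilde X_h)\,e^{i\varphi}w\,(SX_h)+g\tilde X_h\,e^{i\varphi}w\,\nabla X_h\bigr\}.$$
Insert (27), with $\varphi+2\beta$ in place of $\varphi$ for $\tilde X_h$, and use (28). The nonoscillating terms give $-iXU_x^\sharp X$. The terms with $e^{2i\varphi}$ give zero. The terms with $e^{-2i\varphi}$ survive, and we find
$$T_3\rightharpoonup-iX(U_x^\sharp-\kappa U^\sharp)X-ie^{-2i\beta}U^\sharp UX-ie^{2i\beta}XUU^\sharp .$$

The terms that depend on $\beta$ cancel between $T_1$ and $T_3$. What remains is exactly (23). By analyticity, it extends from rational $\kappa$ to both half-planes. Thus $U$ is a Lax solution.

## 6 Darboux transformations

It remains to show that a Lax solution is determined by its initial value. We do so by comparing it with iterated Darboux transformations.

**(a) Regularity in time.** Let a Lax solution take values in an equicontinuous set $\mathcal K$. By (23), $X$ is Lipschitz in $t$ with values in $H^{-1}$. It is bounded in $H^1$, so it is Hölder continuous in $L^2$. By (24), $U$ is continuous in $L^2$, with a modulus that depends only on $\mathcal K$. Hence $X\in C_tH^1\cap C^1_tH^{-1}$. The product rule holds in this class, which justifies the following calculations.

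**(b) Invariance.** Let $\zeta=\pm(1-i)\varepsilon^{-1/2}$ with $\varepsilon$ small, and let $Y=X(\zeta;U)$. Define
$$\Omega=\begin{bmatrix}0&Y\\Y^\sharp&0\end{bmatrix},\qquad Z=\begin{bmatrix}-\bar\zeta&0\\0&\zeta\end{bmatrix},\qquad M=(I+\Omega)Z(I+\Omega)^{-1}.$$
The block off-diagonal and diagonal parts of $M$ are
$$M^o=2\,\mathrm{Re}\,\zeta\ \sigma\Omega(I-\Omega^2)^{-1},\qquad M^d=Z-2\,\mathrm{Re}\,\zeta\ \sigma\Omega^2(I-\Omega^2)^{-1}. \tag{29}$$
The matrix $Q'=Q+\sigma M^o$ has the form (21), with a potential $U'=:B_\zeta U$.

Equations (22), (23) and their $\sharp$-conjugates say that the two block columns of $I+\Omega$ span subspaces carried along by the Lax pair at $\kappa=-\bar\zeta$ and $\kappa=\zeta$. Hence $M_x=[\mathcal L(M),M]$ and $M_t=[\mathcal W(M),M]$, where powers of $\kappa$ are replaced by powers of $M$ on the right. The first identity reads $M_x=Q'M-MQ$. Taking its diagonal part and using $M^o=\sigma(Q'-Q)$, we get
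$$M_x=\sigma(Q'-Q)_x-\sigma(Q'^2-Q^2). \tag{30}$$
Integrating the diagonal part of (30) shows that $B_\zeta$ preserves $\int\mathrm{tr}\,U^\dagger U$. For $D=\kappa-M$ we obtain
$$D_x+D\mathcal L=\mathcal L'D,\qquad D_t+D\mathcal W=\mathcal W'D. \tag{31}$$
In the second identity, the positive powers of $\kappa$ agree by (30) and the definition of $Q'$. The remaining constant term vanishes, as one sees by substituting $M$ for $\kappa$ on the right.

For $\kappa$ in fixed small discs about $\pm2\kappa_0$, we have $D=-Z(I+O(\varepsilon^{1/4}))$ uniformly in $x$. Thus $D[X,\ I]^T=[X',\ I]^Td$, with $d$ invertible and $\|X'\|_\infty\le\frac12$. By (31), $X'$ solves (22) and (23) for $U'$. In particular $X'=X(\kappa;U')$. Moreover,
$$(\log\det d)_x=\mathrm{tr}\,U^\sharp X-\mathrm{tr}\,U'^\sharp X',$$
and $d$ has the same limit at both ends. So $\mathrm{Re}\int\mathrm{tr}\,U^\sharp X$ is unchanged. By analyticity, this conservation law and (23) for $U'$ extend to both half-planes.

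For real $\kappa\ge\kappa_0$,
$$s\kappa\,\mathrm{Re}\int\mathrm{tr}\,U^\sharp X\,dx=\int\frac{\kappa^2}{\kappa^2+\xi^2}\,\mathrm{tr}\,\hat U^\dagger\hat U\,\frac{d\xi}{2\pi}+O(\kappa^{-1}).$$
Together with conservation of the norm, this shows that the images of $\mathcal K$ under all finite products of the $B_\zeta$ form an equicontinuous set. We enlarge $\mathcal K$ to this set and add the negatives of its elements. Then each $B_\zeta$ maps Lax solutions in $\mathcal K$ to Lax solutions in $\mathcal K$.

**(c) One time step.** Take $\zeta=(1-i)\varepsilon^{-1/2}$ and $\kappa=2\kappa_0$, and put $\mathcal B_\varepsilon U=-B_{-\zeta}B_\zeta U$. Label the two Darboux steps by 1 and 2, so that the new potential is $Q^+=-Q_2$. We have $Z_1=-Z_2=-\varepsilon^{-1/2}(\sigma+i)$. A Darboux matrix from $Q$ to $Q^+$ is
$$\mathcal D=\tfrac{i\varepsilon}2\sigma(\kappa-M_2)(\kappa-M_1)=I+\varepsilon(\tfrac i2\kappa^2\sigma+\kappa A_1+A_0),$$
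where
$$A_1=-\tfrac i2\sigma(M_1+M_2),\qquad A_0=\tfrac i2\sigma(M_2M_1-Z_2Z_1).$$

The following limits, as $\varepsilon\to0$, are uniform on $\mathcal K$. By (24) and (29),
$$\begin{aligned}&Q_1\to-i\sigma Q,\quad Q^+\to Q,\quad M_1^o\to-(\sigma+i)Q,\quad M_2^o\to(i-\sigma)Q&&\text{in }L^2,\\ &\varepsilon^{-1/2}(M_1^d-Z_1)\to-\sigma Q^2,\quad \varepsilon^{-1/2}(M_2^d-Z_2)\to\sigma Q^2&&\text{in }L^1 .\end{aligned}$$
The differences $M^d-Z$ are bounded in $L^\infty$, so they also tend to zero in $L^2$. Consequently $A_1\to iQ$ in $L^2$, and
$$A_0^d\to\tfrac i2\sigma\{-2(1+i\sigma)Q^2+2i\sigma Q^2\}=-i\sigma Q^2\qquad\text{in }L^1 .$$
The off-diagonal part of the coefficient of $\kappa$ in $\mathcal D_x+\mathcal D\mathcal L=\mathcal L^+\mathcal D$ is
$$\sigma A_0^o=(A_1^o)_x-Q^+A_1^d+A_1^dQ .$$
So $A_0^o\to i\sigma Q_x$ in $H^{-1}$.

We have shown that $\mathcal W^\varepsilon:=(\mathcal D-I)/\varepsilon$ satisfies $\mathcal W^\varepsilon-\mathcal W\to0$ in $H^{-1}$. For $X^+=X(\kappa;\mathcal B_\varepsilon U)$, the action of $\mathcal D$ gives
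$$X^+-X=\varepsilon(\mathcal W^\varepsilon_{11}X+\mathcal W^\varepsilon_{12}-X^+\mathcal W^\varepsilon_{22}-X^+\mathcal W^\varepsilon_{21}X).$$
Since $X^+\to X$ in $H^1$, we conclude that
$$X(\kappa;\mathcal B_\varepsilon U)=X(\kappa;U)+\varepsilon F+o(\varepsilon)\quad\text{in }H^{-1},\text{ uniformly on }\mathcal K. \tag{32}$$

**(d) Uniqueness.** By (a), (23) and (32), every Lax solution $\mathcal U$ in $\mathcal K$ satisfies
$$X(\kappa;\mathcal U(t'+\varepsilon))-X(\kappa;\mathcal B_\varepsilon\mathcal U(t'))=o(\varepsilon)\quad\text{in }H^{-1},$$
uniformly in $\mathcal U$ and $t'$. Fix $t>0$ and let $\varepsilon=t/r$ with $r$ a positive integer. Apply this estimate to $\mathcal U=\mathcal B_\varepsilon^{\,r-a-1}U$ at $t'=a\varepsilon$, and sum over $a=0,\dots,r-1$. The sum telescopes to
$$X(\kappa;U(t))=\lim_{r\to\infty}X(\kappa;\mathcal B_{t/r}^{\,r}U(0))\qquad\text{in }H^{-1}.$$
Since $\|X\|_\infty<1$, (22) determines $U(t)$ from $X$. Negative times follow from the symmetry $U(t)\mapsto U^\sharp(-t)$. So Lax solutions are unique.

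Every subsequential limit in Section 5 is therefore the solution $U$ of (4). Hence the whole sequence $U_h$ converges to $U$ in $L^2_{\rm loc}$, uniformly for $|t|\le T$. Moreover, $\|U_h(t)\|\to\|U_0\|=\|U(t)\|$ uniformly, and $U([-T,T])$ is compact in $L^2$. So the convergence holds in $L^2(\mathbb R)$, uniformly for $|t|\le T$. By (19), this proves Theorem 2(i).

## 7 Concluding remarks

We have determined when the full-discrete CNLS equations can be solved and when their solutions converge. No smoothness, extra decay or filtering of the data is needed, and multiple eigenvalues and spectral singularities are allowed. The nonnegative current $J_n$ governs both halves of Theorem 2. It forces the Courant-type condition $\tau/h\to0$, and under that condition it controls the nonlocal variable $j_n$. We have not obtained a rate of convergence or treated periodic lattices.

For fixed small $h$ and $\delta t\to0$, (5) and (12) give $\tilde q-q=O(\delta t)$ in $\ell^2$ and $j-1=O(\delta t)$ in $\ell^\infty$. So (2) is a convergent first-order method for the semi-discrete CNLS equations [3]. Choosing $\tau$ sufficiently small in terms of $h$, we see that Theorem 2(i) also holds for those equations, with $e^{-2i\varphi}$ replaced by $(-1)^ne^{-4it/h^2}$. For $m=1$, the coupling in (4) cancels, and we recover the decoupled limit of [8] without its frequency cutoff. For $m\ge2$, the coupling does not cancel, so that decoupling is special to one component.

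Several ingredients come from earlier work. The transformation (5) and the Lax pair are those of [1]. Local relations of the type (10) appear in [5], and Adler and Postnikov [6] describe the Bäcklund transformation of the vector lattice through a quadric and its stereographic projection. The use of a conserved determinant to obtain equicontinuity follows [8, 11]. Section 6 combines the classical Darboux transformation [12] with the commuting-flow idea of Killip and Visan [13], which was applied to the scalar NLS equation in [14].
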